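# Tumbling exponent of a flexible polymer in planar mixed flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exponent $\theta$ of the exponential tail of the angular tumbling time distribution of a Rouse chain in general planar mixed flow, for which only simulation values have been available. With $\beta=\mathrm{Wi}\sqrt\alpha$, we prove that $\theta$ is comparable to $|1-\beta|$, uniformly over all stable flows and all chain lengths. At the coil–stretch threshold, $\theta/(1-\beta)\to1$. In strong rotation, $\theta=\kappa(\alpha)|\beta|-b+o(1)$, where $b$ is explicit and independent of the flow. For the continuous chain, $\theta$ decreases strictly with $\alpha$. In strong simple shear we prove $0.288<\theta<0.377$, which excludes two of the published estimates.

## 1. Introduction

Single DNA molecules have been seen to stretch and tumble in shear [1,2]. Their conformations have also been studied in flows that mix elongation and rotation [3,4]. Such a planar mixed flow has velocity $\dot\gamma(y,\alpha x,0)$ with $-1\le\alpha\le1$. It is elongational for $\alpha>0$, rotational for $\alpha<0$, and a simple shear for $\alpha=0$. Its strength is the Weissenberg number $\mathrm{Wi}=\dot\gamma\tau_0$, where $\tau_0$ is the longest relaxation time of the chain at rest. An angular tumble is a zero of the component $R_x$ of the end-to-end vector. The intervals $\tau$ between tumbles have a tail $\exp(-\theta\tau/\tau_0)$.

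For a Rouse chain in infinitely strong simple shear, Das and Sabhapandit [5] estimated $\theta\approx0.324$ by the independent interval approximation (IIA). Das, Sabhapandit and Das [6] gave further estimates of this number, ranging from $0.21$ to $0.36$, and found the exact correlators in mixed flow. They showed that $R_x$ is then not smooth, so that the IIA is unavailable. Their simulations suggested that $\theta$ grows as $\alpha$ becomes more negative.

The number $\theta$ is a persistence exponent of a stationary Gaussian process. Feldheim, Feldheim and Mukherjee [7] proved general existence, monotonicity and continuity theorems for such exponents. Their continuity theorem does not reach strong rotation, where the spectral peaks become non-integrable. The persistence of a single underdamped mode was studied in [8] under discrete sampling. We know of no analytical determination of how $\theta$ depends on a mixed flow.

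In this paper we obtain that dependence by comparing spectral densities, which requires no smoothness. We find the order of magnitude of $\theta$ in every stable flow, its asymptotics at both ends of the stable range, and its monotonicity in $\alpha$. We then return to strong shear. No independence approximation is made.

## 2. General tumbling exponent for a polymer in mixed flow

Consider a Rouse chain of $N\ge2$ beads, or its continuum limit, written $N=\infty$. We measure time in units of $\tau_0$ and put $W=\mathrm{Wi}$. Up to a constant factor, $R_x=\sum_p\sqrt{w_p}\,x_p$, where all sums over $p$ run over odd $p<N$. The normal modes obey

$$\dot x_p=-k_px_p+Wy_p+\eta_p,\qquad \dot y_p=-k_py_p+\alpha Wx_p+\eta'_p, \tag{1}$$

with independent unit white noises. The rates and weights are

$$k_p=\frac{\sin^2(p\pi/2N)}{\sin^2(\pi/2N)},\qquad w_p=\frac{\cos^2(p\pi/2N)}{\cos^2(\pi/2N)}. \tag{2}$$

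For $N=\infty$, $k_p=p^2$ and $w_p=1$. The case $N=2$ is the Hookean dumbbell.

Put $\lambda=\alpha W^2$ and $\beta=\sqrt\lambda$. For $\alpha<0$ write $\beta=i\Omega$, with $\Omega=W\sqrt{|\alpha|}$. The relaxation rates are $k_p\pm\beta$, so a steady state exists exactly when $\lambda<1$. We assume this throughout. Constants $c,C>0$ are absolute unless stated otherwise.

### 2.1 Spectrum of the end-to-end vector

By (1), the Fourier transform of the steady-state correlator of $R_x$ is

$$S(\omega)=\sum_pw_p\sigma_p(\omega),\qquad \sigma_p=\frac{\omega^2+k_p^2+W^2}{D_p},\qquad D_p=\omega^4+2(k_p^2+\lambda)\omega^2+m_p^2, \tag{3}$$

where $m_p=k_p^2-\lambda$. For any spectrum we write $s=S/S(0)$.

Without flow, $S$ reduces to $g(\nu)=\sum_pw_p/(k_p^2+\nu^2)$. We have $4p^2/\pi^2\le k_p\le p^2$ and $w_p\le1$, while $w_p\ge1/2$ for $p\le N/2$. Hence

$$c\le\frac{g(\nu)}{\nu^{-3/2}\min(1,N/\sqrt\nu)}\le C\qquad(\nu\ge1). \tag{4}$$

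For $N=\infty$, use $\sum_p(p^2+z)^{-1}=\pi\tanh(\pi\sqrt z/2)/(4\sqrt z)$ at $z=i\nu$. This gives

$$g_\infty(\nu)=\frac{\pi\,Q(y)}{4\sqrt2\,|\nu|^{3/2}},\qquad Q(y)=\frac{\sinh y-\sin y}{\cosh y+\cos y},\qquad y=\pi\sqrt{|\nu|/2}. \tag{5}$$

Let $\langle\cdot\rangle$ be the average over modes with weights $w_p\sigma_p(0)$, so that $s(\omega)=\langle\sigma_p(\omega)/\sigma_p(0)\rangle$. These weights equal $w_p/m_p$ times $(k_p^2+W^2)/m_p$. The last factor is non-increasing in $k_p$, because $\alpha\ge-1$. Chebyshev's sum inequality therefore gives

$$\langle f\rangle\le\frac{\sum_pw_pf(k_p)/m_p}{\sum_pw_p/m_p}\qquad\text{for increasing }f, \tag{6}$$

with the reverse inequality for decreasing $f$.

### 2.2 Dynamic properties

For a centred stationary Gaussian process $X$ with spectrum $S$, define

$$\theta(S)=-\lim_{T\to\infty}T^{-1}\log\mathbb P\,(X>0\text{ on }[0,T]).$$

By [7, Theorem 1], the limit exists in $(0,\infty)$ if $S$ is continuous, $S(0)>0$ and $S=O(|\omega|^{-3/2})$. It is unchanged when $S$ is multiplied by a constant, and $\theta(S(c\,\cdot))=\theta(S)/c$. We write $\theta$ for its value at the spectrum (3).

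This is the tumbling exponent, even though $R_x$ is not smooth. Let $n(T)$ be the mean number, per unit time, of intervals between zeros that are longer than $T$. By stationarity, the probability of no zero in $[0,T]$ is $q(T)=\int_T^\infty n$. Since $n$ is non-increasing,

$$[q(T)-q(2T)]/T\le n(T)\le q(T-1).$$

Thus $n(T)=e^{-\theta T+o(T)}$.

Our main results are the following.

**All stable flows.** For every $N$, $W$ and $\alpha$,

$$\frac{|1-\beta|}{2\sqrt3}\le\theta\le C\,|1-\beta|. \tag{7}$$

**Coil–stretch threshold.** As $\varepsilon=1-\beta\to0^+$, uniformly in $N$ and $\alpha\in(0,1]$,

$$\theta=\varepsilon+O\big(\varepsilon^{3/2}\sqrt{\log(1/\varepsilon)}\big). \tag{8}$$

**Strong rotation.** Put $a=2$ for finite $N$ and $a=3/2$ for $N=\infty$. As $\Omega\to\infty$ at fixed $N$, uniformly in $\alpha\in[-1,0)$,

$$\theta=\kappa_a(\alpha)\,\Omega-b_N+O(\Omega^{1-a}),\qquad b_N=-\frac1\pi\int_0^\infty\log\big(\nu^a\bar g(\nu)\big)\,d\nu. \tag{9}$$

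Here $\bar g$ is the multiple of $g$ for which $\nu^a\bar g(\nu)\to1$. The slope $\kappa_2$ is the same for all finite chains, and $\max\{\sqrt{|\alpha|},1/(2\sqrt3)\}\le\kappa_2\le2$. The constant term is the same for all flows. In particular $b_2=1$ and, by (5),

$$b_\infty=\frac4{\pi^3}\int_0^\infty y\log\frac{\cosh y+\cos y}{\sinh y-\sin y}\,dy\approx0.31. \tag{10}$$

**Flow type.** For $N=\infty$ and for $N=2$, at any fixed $W>0$, $\theta$ is strictly decreasing in $\alpha$ over the whole stable range.

### 2.3 Comparison of spectra

Call a continuous positive spectrum *admissible* if $S=O(|\omega|^{-3/2})$ and $S=\sum_i|\hat\psi_i|^2$. Here the $\psi_i$ are real kernels, vanishing for $t<0$, such that $\sum_i(\psi_i^2+\psi_i'^2)$ decays exponentially as $t\to\infty$. The spectrum (3) is admissible, with kernels $\sqrt{w_p}e^{-k_pt}\cosh\beta t$ and $\sqrt{w_p}We^{-k_pt}\sinh(\beta t)/\beta$. So is every spectrum to which we apply the following three inequalities. They hold for admissible $S_1,S_2$ and are proved in Appendix A.

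**(I)** For $K\ge1$, provided the integrand is $O(\omega^{-2})$,

$$\theta(S_1)\le K\theta(S_2)+\frac1{4\pi}\int_{\mathbb R}\log_+\frac{s_1}{Ks_2}\,d\omega .$$

In particular, $s_1\le Ks_2$ implies $\theta(S_1)\le K\theta(S_2)$.

**(II)** If $X_2$ has spectrum $S_2$ and $\delta>0$, then

$$\theta(S_1+S_2)\le\Big(\sqrt{\theta(S_1)}+\frac{\delta}{\sqrt{2S_1(0)}}\Big)^2-\log\mathbb P\Big(\sup_{[0,1]}|X_2|\le\delta\Big).$$

**(III)** Let $J=\{2/3\le|\omega|\le4/3\}$. Suppose that $|1/S_1-1/S_2|\le\delta$ on $J$ and $|\log(S_1/S_2)|\le\delta$ outside $J$. Then

$$\theta(S_1)\le e^{2\delta}\big(1+2\delta S_1(0)\big)\theta(S_2)+\frac1{4\pi}\int_J\log\frac{S_1}{S_2}+\frac\delta{2\pi}\int_{J^c}S_1 .$$

The implication $s_1\le s_2\Rightarrow\theta(S_1)\le\theta(S_2)$ is due to [7, Theorem 3], and (II) is a quantitative form of a continuity lemma proved there. The logarithmic terms come from ratios of Gaussian partition functions, as in the path-integral treatment of persistence in [9]. The point of (III) is that its error terms do not involve the height of the peaks in $J$.

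We use two known exponents, those of Brownian motion and of its integral in logarithmic time [10,11]:

$$\theta\Big(\frac1{1+\omega^2/\ell^2}\Big)=\ell,\qquad \theta\Big(\frac1{(1+\omega^2/\ell^2)(1+\omega^2/9\ell^2)}\Big)=\frac\ell2. \tag{11}$$

### 2.4 Bounds for all stable flows

We prove (7), starting with the lower bound. From (3), $\sigma_p(\omega)/\sigma_p(0)\ge m_p^2/D_p$.

If $\lambda\le1/4$, then $2(k_p^2+\lambda)\le\frac{10}3m_p$. Since $m_p\ge m_1$,

$$\frac{D_p}{m_p^2}\le1+\frac{10\omega^2}{3m_1}+\frac{\omega^4}{m_1^2}=\Big(1+\frac{3\omega^2}{m_1}\Big)\Big(1+\frac{\omega^2}{3m_1}\Big).$$

By (I) and (11),

$$\theta\ge\frac{\sqrt{1-\lambda}}{2\sqrt3}\qquad(\lambda\le1/4), \tag{12}$$

and $\sqrt{1-\lambda}\ge|1-\beta|$.

If $\lambda\ge1/4$, we use $D_p=(\omega^2+(k_p-\beta)^2)(\omega^2+(k_p+\beta)^2)$. Now $k_p-\beta\ge\varepsilon$ and $k_p+\beta\ge3\varepsilon$, so the same comparison gives $\theta\ge\varepsilon/2$.

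The upper bound is proved separately in the two regimes.

*Elongational regime ($\alpha\ge0$).* Put $r=1+\beta$. The first mode satisfies

$$\frac1{(\omega^2+\varepsilon^2)(\omega^2+r^2)}\le\frac{\sigma_1}{1+W^2}\le\frac1{r^2(\omega^2+\varepsilon^2)}+\frac1{\omega^2+1}.$$

For $p\ge3$ we have $\sigma_p/(1+W^2)\le1/(\omega^2+(k_p-1)^2)$ and $k_p-1\ge cp^2$. Therefore

$$S_-:=\frac1{(\omega^2+\varepsilon^2)(\omega^2+r^2)}\le\frac S{1+W^2}\le\frac1{r^2(\omega^2+\varepsilon^2)}+Cg_\infty(\omega)=:S_+ .$$

Since $S_+(0)/S_-(0)\le1+C\varepsilon^2$, (I) gives

$$(1+C\varepsilon^2)^{-1}\theta(S_-)\le\theta\le(1+C\varepsilon^2)\,\theta(S_+). \tag{13}$$

Moreover $s_+(\varepsilon u)\le C(1+|u|)^{-3/2}\le Cg_\infty(u)$. A second use of (I) gives $\theta\le C\varepsilon$.

*Rotational regime ($\alpha<0$).* Put $\mu=|1-\beta|=\sqrt{1+\Omega^2}$. Now

$$D_p=\big(k_p^2+(\omega-\Omega)^2\big)\big(k_p^2+(\omega+\Omega)^2\big). \tag{14}$$

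For $\omega\ge0$ the second factor is at least $\omega^2+m_p$. Also $k_p^2+W^2\ge m_p$. Hence

$$\frac{\sigma_p(\omega)}{\sigma_p(0)}\le\frac{k_p^2+\Omega^2}{k_p^2+(\omega-\Omega)^2}.$$

For $\omega\ge2\mu$ the right side increases with $k_p$. Then (6) and (4) give

$$s(\omega)\le\frac{g(\omega-\Omega)}{g(\Omega)}\le\frac{g(\omega/2)}{g(\mu)}\le C(\omega/\mu)^{-3/2}.$$

For $0\le u\le2$ we have $s(\mu u)\le1+(u-\Omega/\mu)^{-2}$, and the integral of the logarithm of this bound is at most $C$.

Apply (I) to $s(\mu\,\cdot)$ and $g_\infty$, with $K$ an absolute constant so large that the integrand vanishes for $|u|\ge2$. We get $\theta/\mu\le C$, which completes (7).

### 2.5 Asymptotic laws

*Elongational regime ($\alpha>0$).* Let $\varepsilon$ be small. Apply (II) to the two terms of $S_+$, and then to the decomposition

$$\frac1{\omega^2+\varepsilon^2}=4\beta S_-+\frac1{\omega^2+r^2}.$$

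In both cases $S_1(0)\ge c/\varepsilon^2$, and $\sup_{[0,1]}|X_2|$ has a Gaussian tail uniformly in $\varepsilon$. Taking $\delta=C\sqrt{\log(1/\varepsilon)}$ makes the last term of (II) at most $\varepsilon^2$. With (11),

$$\theta(S_+)\le(\sqrt\varepsilon+C\delta\varepsilon)^2+\varepsilon^2,\qquad \varepsilon\le\big(\sqrt{\theta(S_-)}+C\delta\varepsilon\big)^2+\varepsilon^2 .$$

Together with (13), this proves (8).

*Rotational regime ($\alpha<0$).* Here constants may depend on $N$, but not on $\alpha$. The function $\bar g$ satisfies

$$1/\bar g(\nu)=|\nu|^a+O(1)\ \text{ on }\mathbb R,\qquad -\bar g'(\nu)=a\nu^{-a-1}\big(1+O(\nu^{-a})\big)\ \text{ for }\nu\ge1. \tag{15}$$

For finite $N$ this follows by expanding in $\nu^{-2}$. For $N=\infty$ it follows from (5).

Put $G(v)=\Omega^a\bar g(\Omega v)$. Partial fractions in (3) and (14) show that $S(\Omega u)$ is a constant multiple of

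$$F_\Omega(u)=|\alpha|\,\frac{G(u-1)+G(u+1)}2+(1-|\alpha|)\,\frac{G(u-1)-G(u+1)}{4u}. \tag{16}$$

Thus $\theta(F_\Omega)=\theta/\Omega$, which is bounded for large $\Omega$ by (7). Let $F_*$ be the same expression with $|v|^{-a}$ in place of $G(v)$. It has non-integrable peaks at $u=\pm1$. However, $F_*(0)$ and $\int_{J^c}F_*$ are bounded uniformly in $\alpha$. By evenness it suffices to compare $F_\Omega$ and $F_*$ for $u\ge0$.

Outside $J$, both terms of (16) are non-negative. Write the difference in the second term as $\int_{|u-1|}^{u+1}(-G')$. Then (15) gives, uniformly,

$$F_\Omega/F_*=1+O(\Omega^{-a})\qquad\text{on }J^c. \tag{17}$$

On $J$, put $A(u)=|\alpha|/2+(1-|\alpha|)/(4u)$, so that $3/16\le A(u)\le1/2$ and $|A(-u)|\le A(u)$. Then

$$F_\Omega=A(u)\,G(u-1)\Big[1+\frac{A(-u)}{A(u)}\,\frac{G(u+1)}{G(u-1)}\Big].$$

By (15), $1/G(v)=|v|^a+O(\Omega^{-a})$ uniformly in $v$. Also $|u-1|/(u+1)\le1/5$. So the bracket is bounded away from zero, and it differs from the corresponding bracket for $F_*$ by $O(\Omega^{-a})$. It follows that on $J$

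$$\frac1{F_\Omega}-\frac1{F_*}=O(\Omega^{-a}),\qquad \log\frac{F_\Omega}{F_*}=\log\big(|\nu|^a\bar g(\nu)\big)+O(\Omega^{-a}), \tag{18}$$

where $\nu=\Omega(u-1)$. Integrate over the two components of $J$, and use (15) for the tails $|\nu|>\Omega/3$. This gives

$$\frac1{4\pi}\int_J\log\frac{F_\Omega}{F_*}\,du=-\frac{b_N}\Omega+O(\Omega^{-a}). \tag{19}$$

Now take $\Omega'\ge\Omega$ at the same $\alpha$, with tumbling exponent $\theta'$. By (17) and (18), $F_\Omega$ and $F_{\Omega'}$ satisfy the hypotheses of (III) with $\delta=O(\Omega^{-a})$. Applying (III) in both directions and using (19),

$$\Big|\frac{\theta+b_N}{\Omega}-\frac{\theta'+b_N}{\Omega'}\Big|=O(\Omega^{-a}).$$

Hence $(\theta+b_N)/\Omega$ converges at this rate, which is (9). The argument also compares two different finite chains, since they share $F_*$. Their slopes are therefore equal.

To bound $\kappa_2$ we may thus take $N=2$. Then $D_1=(\omega^2+\mu^2)^2-4\Omega^2\omega^2$, and (3) gives

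$$\frac1{1+\omega^2(1+W^2)/\mu^4}\le s(\omega)\le\frac1{1+\omega^2/\mu^2}\cdot\frac{(\omega^2+\mu^2)^2}{D_1}.$$

The logarithm of the last factor is non-negative and has integral $4\pi(\mu-1)$. By (I) and (11),

$$\mu^2/\sqrt{1+W^2}\le\theta\le2\mu-1.$$

Letting $\Omega\to\infty$ gives $\sqrt{|\alpha|}\le\kappa_2\le2$. The bound $\kappa_a\ge1/(2\sqrt3)$ follows from (7).

### 2.6 Dependence on the flow type

Fix $W>0$. The spectrum is not monotone in $\lambda$, because its peak moves. We therefore use the variable $u=\omega/\sqrt{m_1}$. The derivative with respect to $-\lambda$ at fixed $u$ is

$$\mathcal D=-\partial_\lambda+\frac{\omega}{2m_1}\partial_\omega.$$

It is non-negative on the numerator of $\sigma_p$. For the denominator,

$$\frac2{m_1}D_p-\mathcal DD_p=\frac2{m_1}\big[(k_p^2+1)\omega^2+m_p(k_p^2-1)\big]\ge0 .$$

Hence $\mathcal D\log S\ge-2/m_1$. At zero frequency, $\mathcal D\log S(0)=-2H/m_1$, where $H=\langle m_1/m_p\rangle\le1$.

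Integrate these relations between $\lambda_1<\lambda_2$. As functions of $u$, the normalised spectra satisfy

$$s_{\lambda_2}\le Ks_{\lambda_1},\qquad \log K=\int_{\lambda_1}^{\lambda_2}\frac{2(1-H)}{m_1}\,d\lambda .$$

Their exponents are $\theta/\sqrt{m_1}$. So (I) gives

$$\log\frac{\theta(\lambda_1)}{\theta(\lambda_2)}\ge\int_{\lambda_1}^{\lambda_2}\frac{2H-3/2}{1-\lambda}\,d\lambda. \tag{20}$$

It remains to show that $H>3/4$. For $N=2$ we have $H=1$. For $N=\infty$, (6) gives

$$H\ge H_0:=m_1\sum_pm_p^{-2}\Big/\sum_pm_p^{-1}.$$

If $\lambda\ge-4$, then $m_1/m_p\le5/p^4$ for $p\ge3$. Hence

$$H_0\ge\big[1+5(\pi^4/96-1)\big]^{-1}>0.9.$$

If $\lambda<-4$, differentiating (5) at $\nu=\Omega=2y^2/\pi^2$ gives

$$H_0=(1+\Omega^{-2})\Big(\frac34-\frac Z2\Big),\qquad Z=\frac{y\sinh y\,\sin y}{(\sinh y-\sin y)(\cosh y+\cos y)}.$$

So we need $(1+\Omega^2)Z<3/2$ for $y>\pi$.

On $[\pi,2\pi]$ we have $Z\le0$. For $y\ge2\pi$ we have $|Z|\le2.02\,ye^{-y}|\sin y|$, and $(1+4y^4/\pi^4)ye^{-y}$ is decreasing. This last function is below $0.77$ at $y=2\pi$ and below $0.64$ at $y=7$. On $[2\pi,7]$ we have $|\sin y|<2/3$, so $(1+\Omega^2)Z<1.04$. For $y\ge7$ we get $(1+\Omega^2)Z<1.3$.

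This proves strict monotonicity, the trend seen in the simulations of [6].

## 3. Special case of strong shear

At fixed $\alpha\ne0$ the process $R_x$ is not smooth [6]. It does become smooth in the joint limit $W\to\infty$, $\alpha\to0$ with $\lambda$ fixed. Indeed,

$$S/W^2=S^\infty+W^{-2}\sum_pw_p(\omega^2+k_p^2)/D_p,\qquad S^\infty=\sum_pw_p/D_p,$$

and $\int\omega^2S^\infty\,d\omega/2\pi=\sum_pw_p/(4k_p)$ is finite.

Put $\Theta(\lambda)=\theta(S^\infty)$. Inequality (I) gives $\Theta\le(1+O(W^{-2}))\theta$. Inequality (II), with $\delta=W^{-1/2}$, gives $\theta\le\Theta+o(1)$. Thus $\theta\to\Theta(\lambda)$.

For the dumbbell at $\lambda=1/4$ we have $D_1=(\omega^2+\frac14)(\omega^2+\frac94)$. By (11), $\Theta=1/4$ exactly, so the constant in (12) cannot be improved.

The number estimated in [5,6] is $\Theta(0)$ for $N=\infty$. We bound it from both sides.

**Lower bound.** By (12), $\Theta(0)\ge1/(2\sqrt3)=0.2886\ldots$. The same bound holds for $\theta$ in simple shear at every $W$ and every $N$.

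**Upper bound.** The normalised correlator is [6]

$$\sum_pc_p\,\phi(p^4T^2),\qquad c_p=\frac{960}{\pi^6p^6},\qquad \phi(v)=(1+\sqrt v)e^{-\sqrt v}.$$

The function $\phi$ is convex, $\sum_pc_p=1$, and $\sum_pc_pp^4=120/\pi^4$. By Jensen's inequality the correlator is at least $\phi(120T^2/\pi^4)$. Slepian's inequality [12], applied to persistence exponents as in [11], gives

$$\Theta(0)\le\frac{\sqrt{120}}{\pi^2}\,\theta(s_1),\qquad s_1=(1+\omega^2)^{-2}.$$

Let $s_2$ be the second spectrum in (11), with $\ell=2/3$. Then $s_1>s_2$ exactly when $0<|\omega|<\omega_0=\sqrt{8/7}$. Evaluating the integral in (I) with $K=1$,

$$\theta(s_1)\le\frac13+\frac1\pi\Big[\frac23\arctan\frac{3\omega_0}2+2\arctan\frac{\omega_0}2-2\arctan\omega_0\Big]<0.33962 .$$

Therefore

$$0.288<\Theta(0)<0.377. \tag{21}$$

The values $0.257$ and $0.214$, given by schemes II and III of [6], are excluded. The values $0.324$, $0.353$ and $0.356$ are compatible with (21).

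## 4. Conclusion

In every stable planar mixed flow, the tumbling exponent of a Rouse chain has the size of $|1-\mathrm{Wi}\sqrt\alpha|$, the modulus of the slowest complex relaxation rate. It is asymptotic to that rate at the coil–stretch threshold. It saturates in simple shear, but grows linearly with $\mathrm{Wi}$ at every fixed $\alpha<0$. The constant term of this linear law is determined by the spectrum of the chain at rest.

We have bounded the slope $\kappa_a(\alpha)$ and the number $\Theta(0)$, but have not evaluated them in closed form. Monotonicity in $\alpha$ is proved for the continuous chain and the dumbbell. For other finite chains, (20) reduces it to checking the explicit inequality $H>3/4$.

## Appendix A. Proof of the comparison inequalities

We use the log-concavity of Gaussian measures, Dudley's bound, Gaussian concentration of the supremum, and the Cameron–Martin shift [13]. The standard normal distribution function is $\Phi$.

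*Periodic processes.* Put $\omega_j=2\pi j/T$ and

$$X_T(t)=T^{-1/2}\sum_{j\in\mathbb Z}\xi_je^{i\omega_jt},\qquad \xi_{-j}=\bar\xi_j,\qquad \mathbb E|\xi_j|^2=S(\omega_j).$$

The $\xi_j$ with $j\ge0$ are independent centred Gaussians, real for $j=0$ and circular complex otherwise. Let

$$P_T(S)=\mathbb P(X_T\ge0\text{ everywhere}),\qquad E_T(S)=-T^{-1}\log P_T(S).$$

These depend only on the values $S(\omega_j)$, and are unchanged when $S$ is multiplied by a constant.

For continuous $T$-periodic $z$, the function $z\mapsto\mathbb P(X_T+z\ge0)$ is log-concave, upper semicontinuous and invariant under time shifts. Averages of equally spaced shifts of $z$ converge uniformly to its mean $\bar z$. Hence

$$\mathbb P(X_T+z\ge0)\le\mathbb P(X_T+\bar z\ge0). \tag{A1}$$

A change of level by $\delta$ shifts $\xi_0$ by $|\delta|\sqrt{T/S(0)}$ standard deviations. By the Neyman–Pearson lemma,

$$\big|\Phi^{-1}\big(\mathbb P(X_T\ge\delta)\big)-\Phi^{-1}\big(P_T(S)\big)\big|\le|\delta|\sqrt{T/S(0)}. \tag{A2}$$

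*Convergence.* We show that $E_T(S)\to\theta(S)$ for admissible $S$. Constants may now depend on $S$.

Write $X=\sum_i\psi_i*\eta_i$ with independent white noises $\eta_i$. Replacing each noise by the periodic extension of its restriction to $[0,T)$ produces $X_T$. Put $L=T^{1/4}$ and $M=T^{2/3}$. Call a probability negligible if it decays faster than every exponential in $T$.

On $[L,T]$, the difference $X-X_T$ involves only kernel values at lags of at least $L$. This difference and its derivative have variance $O(e^{-cL})$. By Gaussian concentration, the event $\sup_{[L,T]}|X-X_T|>1/T$ has negligible probability. So does the event $\inf X_T<-M$, since $X_T$ has bounded variance and $\mathbb E\sup X_T=O(\sqrt{\log T})$.

Choose a continuous periodic $z\ge0$ that equals $M$ on $[0,L]$ and has $\bar z\le2ML/T=2T^{-1/12}$. Up to negligible terms, and using (A1) in the last step,

$$\mathbb P(X_T\ge2/T)\le\mathbb P(X>0\text{ on }[L,T])\le\mathbb P(X_T+T^{-1}+z\ge0)\le\mathbb P(X_T\ge-3T^{-1/12}).$$

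The second probability is $e^{-\theta(S)T+o(T)}$. By (A2), the two outer probabilities have the same exponential rate as $P_T(S)$. This proves the convergence.

*Proof of (I).* We change the spectrum in three steps.

First, we change only its value at zero. We have $P_T(S)=\mathbb E\,\Phi(-Y/\sqrt{S(0)})$, where $Y=-\min_t\sum_{j\ne0}\xi_je^{i\omega_jt}\ge0$. So raising $S(0)$ lowers $E_T$. The function

$$h(y)=-\log\Phi(-y)-y^2/2=-\log\int_0^\infty e^{-yv-v^2/2}\,\frac{dv}{\sqrt{2\pi}}$$

is concave and positive on $y\ge0$. Hence $\Phi(-\sqrt K\,y)\ge\Phi(-y)^K$ for $K\ge1$. By Jensen's inequality, dividing $S(0)$ by $K$ multiplies $E_T$ by at most $K$. Let $S_3$ equal $S_2$ at nonzero frequencies, with $S_3(0)=S_1(0)$. Then

$$E_T(S_3)\le\max\{1,S_2(0)/S_1(0)\}\,E_T(S_2).$$

Second, let $S_4=\max(S_1,S_3)$. A centred normal density of variance $v'\ge v$ is at least $\sqrt{v/v'}$ times the density of variance $v$. Applying this to each real Fourier coordinate,

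$$P_T(S_4)\ge P_T(S_3)\prod_j\big(S_3/S_4\big)^{1/2}(\omega_j).$$

Third, the process with spectrum $S_4$ is the one with spectrum $S_1$ plus an independent process whose average over a period is zero. By (A1), $P_T(S_4)\le P_T(S_1)$.

Altogether,

$$E_T(S_1)\le\max\Big\{1,\frac{S_2(0)}{S_1(0)}\Big\}E_T(S_2)+\frac1{2T}\sum_{j\ne0}\log_+\frac{S_1(\omega_j)}{S_2(\omega_j)}. \tag{A3}$$

Apply (A3) to $s_1$ and $Ks_2$, and let $T\to\infty$.

*Proof of (II).* For independent $X_1,X_2$, the sum is positive whenever $X_1>\delta$ and $|X_2|\le\delta$. The coupling above and (A2) give

$$\limsup_{T\to\infty}-T^{-1}\log\mathbb P(X_1>\delta\text{ on }[0,T])\le\tfrac12\Big(\sqrt{2\theta(S_1)}+\delta/\sqrt{S_1(0)}\Big)^2 .$$

The Gaussian correlation inequality [14] gives

$$\mathbb P\Big(\sup_{[0,T]}|X_2|\le\delta\Big)\ge\mathbb P\Big(\sup_{[0,1]}|X_2|\le\delta\Big)^{\lceil T\rceil}.$$

These two bounds prove (II).

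*Proof of (III).* On the event $X_T\ge0$,

$$0\le\int_0^TX_T(t)X_T(t+\pi)\,dt=\sum_j\cos(\pi\omega_j)\,|\xi_j|^2 .$$

Since $\cos\pi\omega\le-1/2$ on $J$, this forces

$$\sum_{\omega_j\in J}|\xi_j|^2\le2\sum_{\omega_j\notin J}|\xi_j|^2. \tag{A4}$$

Let $S'$ equal $S_2$ on $J$ and $S_1$ elsewhere. The density of the law with spectrum $S_1$, relative to the law with spectrum $S'$, is

$$\prod_{\omega_j\in J}\Big(\frac{S_2}{S_1}\Big)^{1/2}\exp\Big[-\frac12\sum_{\omega_j\in J}\Big(\frac1{S_1}-\frac1{S_2}\Big)|\xi_j|^2\Big].$$

By (A4), the exponential is at least $\exp(-\delta\sum_{\omega_j\notin J}|\xi_j|^2)$ on the event $X_T\ge0$. This last weight changes the spectrum $S'$ into $S''$, equal to $S_2$ on $J$ and to $S_1/(1+2\delta S_1)$ elsewhere. Its normalising factor is $\prod_{\omega_j\notin J}(1+2\delta S_1)^{-1/2}$. Therefore

$$E_T(S_1)\le E_T(S'')+\frac1{2T}\sum_{\omega_j\in J}\log\frac{S_1}{S_2}+\frac\delta T\sum_{\omega_j\notin J}S_1 .$$

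Finally, $e^{-\delta}S''\le S_2$ everywhere, and $S_2(0)\le e^{2\delta}(1+2\delta S_1(0))\,e^{-\delta}S''(0)$. By (A3),

$$E_T(S'')\le e^{2\delta}\big(1+2\delta S_1(0)\big)E_T(S_2).$$

Letting $T\to\infty$ proves (III).

## References

[1] D. E. Smith, H. P. Babcock and S. Chu, *Science* **283**, 1724 (1999).

[2] S. Gerashchenko and V. Steinberg, *Phys. Rev. Lett.* **96**, 038304 (2006).

[3] P. G. de Gennes, *J. Chem. Phys.* **60**, 5030 (1974).

[4] H. P. Babcock, R. E. Teixeira, J. S. Hur, E. S. G. Shaqfeh and S. Chu, *Macromolecules* **36**, 4544 (2003).

[5] D. Das and S. Sabhapandit, *Phys. Rev. Lett.* **101**, 188301 (2008).

[6] D. Das, S. Sabhapandit and D. Das, Dynamics of a flexible polymer in planar mixed flow, arXiv:1109.0804.

[7] N. D. Feldheim, O. N. Feldheim and S. Mukherjee, Persistence and ball exponents for Gaussian stationary processes, arXiv:2112.04820.

[8] G. C. M. A. Ehrhardt, A. J. Bray and S. N. Majumdar, *Phys. Rev. E* **65**, 041102 (2002).

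[9] S. N. Majumdar and C. Sire, *Phys. Rev. Lett.* **77**, 1420 (1996).

[10] Ya. G. Sinai, *Theor. Math. Phys.* **90**, 219 (1992).

[11] G. Molchan, *Int. J. Stoch. Anal.* **2012**, 137271 (2012).

[12] D. Slepian, *Bell Syst. Tech. J.* **41**, 463 (1962).

[13] V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).

[14] T. Royen, *Far East J. Theor. Stat.* **48**, 139 (2014).
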